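# Capacity of Large MIMO Multihop Relay Channels in Slow Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source with $K$ antennas reaches a destination with $K$ antennas in $N$ hops, through layers of $K$ single-antenna relays that cannot talk to one another. The fading is quasi-static Rayleigh and unknown to the transmitters. Such relays are known to have the same diversity-multiplexing tradeoff as fully cooperating ones. We show that they do not have the same capacity. For two hops we determine the capacity per antenna as $K\to\infty$, at every SNR. It is achieved by Gaussian compress-and-forward with time sharing and lies strictly below the cut-set bound, by one bit at high SNR. The converse places no restriction on the block length, the codebook or the relay maps. For $N$ hops we determine the capacity per antenna under nested connectivity, and hence the best rate of any scheme that is universal over the connectivity. This rate is $\log N$ below the cut-set bound at high SNR and decays as $1/N$ at fixed SNR. The main tool is a central limit theorem for random projections that is uniform in the block length.

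## I. Introduction

Cooperative relaying rests on the hope that scattered terminals can do the work of an antenna array. Yang and Belfiore [1] examined this hope in the slow fading MIMO multihop channel. If the relays of each layer are clustered, so that they process their signals jointly, decode-and-forward meets the cut-set bound. Can non-clustered relays meet it too? In terms of the diversity-multiplexing tradeoff, [1] attained both endpoints of the bound by linear relaying. The whole curve followed from quantize-map-and-forward [2] which, like noisy network coding [3], comes within an SNR-independent gap of the cut-set bound.

That gap grows with the number of antennas. For large arrays at a given SNR it has the same order as the capacity, and so it leaves the question unanswered. Achievable rates for large networks have been studied for amplifying relays [4], [5] and for quantizing relays [6]. Optimized quantization reduces the loss to the order of $\log N$ per antenna [7], [8].

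Much less is known about converses. Bounds that match compress-and-forward (CF) have been proved for *oblivious* relays, which may not use the codebook [9], [10]. The restriction matters, because a relay that knows the codebook may decode a function of the codewords and thereby remove its noise. With fast fading and global channel knowledge, this makes the gap independent of $N$ [11]. For unrestricted relays, the cut-set bound has been improved in channels with one or two relays [12], [13]. We know of no earlier improvement on it, per antenna, for the large slow fading channel. The difficulty is that the block may be arbitrarily longer than the number of antennas, while the fading does not change within it.

This paper makes three contributions.

First, we find the capacity per antenna of the $(K,K,K)$ channel of [1] as $K\to\infty$. No use of the codebook, whether by partial decoding, compute-and-forward or anything else, improves on Gaussian CF to first order.

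Second, we show that the cut-set bound is loose for every $N\geq2$, and we find the best rate that a scheme can guarantee without knowing the connectivity of the hops. For such schemes the $\log N$ loss of [7], [8] is unavoidable. For the fully connected channel with $N\geq 3$ we obtain bounds only.

Third, we prove that a noisy random projection of an *arbitrary* random array is nearly Gaussian once a few other projections are revealed. Conditional central limit theorems of this type are known for block length one [14]. Ours holds uniformly in the block length.

The achievability part is an application of [3] in the spirit of [7], [8]. The new part is the converse, which borrows several ideas: revealing a few observations to remove dependence [15], rotating two copies [16], expanding scores in Hermite polynomials [17], describing a quantizer by a Fisher matrix [18], and the interpolation and cavity methods of spin glass theory [19]–[21].

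Logarithms are natural. Arrays are identified with vectors, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|=(\mathbb E|\cdot|^2)^{1/2}$. The letters $Z$ and $W$ always denote fresh arrays of i.i.d. $\mathcal{CN}(0,1)$ entries.

Section II gives the model. Section III states the capacity theorem and proves achievability. Section IV proves the converse, and Section V concludes. The longer proofs are in the appendices, and the standard facts (P1)–(P6) are listed in Appendix I.

## II. System Model and Basic Assumptions

### A. Channel Model

Each of the layers $0,\dots,N$ has $K$ antennas. Layer $0$ is the source, layer $N$ is the destination, and every other antenna is a separate relay. Over a block of $n$ symbols, the $K\times n$ signals satisfy
$$Y_i=H_iX_{i-1}+Z_i,\qquad \|X_{i-1}\|^2\le nKP,\qquad i=1,\dots,N,$$
where $P>0$. The matrices $H_i$ are independent and stay fixed over the block.

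The source maps a uniform message to $X_0$ without channel knowledge. Relay $j$ of layer $i$ computes row $j$ of $X_i$ from row $j$ of $Y_i$ and row $j$ of $H_i$, by any map, possibly with private randomness. Causal full-duplex relays are a special case, and they suffice for achievability. The destination knows $H=(H_1,\dots,H_N)$.

The connectivity is described by a *profile* $(M_1,\dots,M_N)$ of divisors of $K$. The matrix $H_i$ is block diagonal, with $M_i\times M_i$ blocks of i.i.d. $\mathcal{CN}(0,1/M_i)$ entries. The *fully connected* profile $M_i=K$ gives the $(K,\dots,K)$ channel of [1] at SNR $P$, with power averaged over the block.

### B. Capacity per Antenna

**Definition 2.1.** Consider a sequence of channels with $K\to\infty$. A rate $R$ is *achievable* if there are codes of arbitrary lengths $n=n(K)$, with at least $e^{nKR}$ messages, whose error probability averaged over the fading tends to zero. The *capacity per antenna* $C$ is the supremum of these rates.

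**Definition 2.2.** A sequence of profiles is *nested* if $M_{i+1}$ divides $M_i$ for all $i<N$, $M_N=M_{N-1}\to\infty$, and $M_i/M_{i+1}\to\infty$ for $i\le N-2$.

For $N=2$, the fully connected channel is nested.

### C. The Cut-Set Bound and the Clustered Case

Let $c_M(x)=M^{-1}\mathbb E\log\det(I+xGG^*)$, where $G$ is $M\times M$ with i.i.d. $\mathcal{CN}(0,1/M)$ entries. By [22], $c_M(x)$ converges to
$$c(x)=2\log y-1+\frac1y,\qquad y=\frac{1+\sqrt{1+4x}}2 .$$

**Proposition 2.1.** If $\min_iM_i\to\infty$, then $C\le c(P)$. Clustered relays attain this bound.

*Proof.* Fact (P6) with $D=I$ and Jensen's inequality give
$$I(X_{N-1};Y_N\mid H)\le nK\,c_{M_N}(P),\tag{1}$$
and Fano's inequality gives the bound. Each $K^{-1}\log\det(I+PH_iH_i^*)$ tends to $c(P)$ in probability, so clustered relays can decode and forward at any smaller rate. ∎

## III. Capacity of the Non-Clustered Channel

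### A. Main Result

For $r\geq0$ define
$$\Phi(r)=\sup\Big\{\mathbb E\,c(pb):\ \mathbb Ep\le P,\ \ \mathbb E\log\frac1{1-b}\le r\Big\},$$
where the supremum is over random pairs $(p,b)\in[0,\infty)\times[0,1)$. Here $p$ is a transmit power, $b$ is the fidelity of a quantizer, and $r$ is the rate spent on describing relay noise.

The function $\Phi$ is concave, nondecreasing, and positive for $r>0$. Put $\kappa=\max_{x>0}c(x)/\sqrt x\approx0.637$. Since $\mathbb Eb\le r$, the Cauchy–Schwarz inequality gives
$$\Phi(r)\le\kappa\sqrt{Pr}.\tag{2}$$
Hence $\Phi$ is uniformly continuous. Let $\Psi(a)$ be the unique $R\in[0,a]$ with $R=\Phi(a-R)$. Then $\Psi$ is continuous and nondecreasing, and $0<\Psi(a)<a$ for $a>0$. Define
$$R_1=c(P),\qquad R_{N+1}=\Psi(R_N).$$

**Theorem 3.1.** Let $N\geq2$.

1. If $\min_iM_i\to\infty$, then $C\geq R_N$.
2. For nested profiles, $C=R_N$. In particular, the fully connected two-hop channel has $C=R_2$.
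3. The fully connected $N$-hop channel has $R_N\le C\le R_2<c(P)$.

### B. Implications

**Corollary 3.1 (Universal schemes).** The supremum of the rates that one sequence of codes can achieve for all profiles with $\min_iM_i\to\infty$ is $R_N$.

*Proof.* The codes of Section III-C do not depend on the profile. Part 2 of the theorem gives the converse. ∎

**Corollary 3.2 (Price of not clustering).** For fixed $N$, $c(P)-R_N\to\log N$ as $P\to\infty$. For fixed $P$, $NR_N\to\kappa^2P$ as $N\to\infty$.

*Proof.* See Appendix V. ∎

### C. Compress-and-Forward

*Proof of Theorem 3.1, part 1.* Put $w_i=R_{N-i+1}$, so that $w_i=\Phi(w_{i+1}-w_i)$. For $i<N$ choose finitely valued pairs $(p_i,b_i)$ with
$$\mathbb Ep_i<P,\qquad \mathbb E\log\frac1{1-b_i}\le w_{i+1}-w_i,\qquad \mathbb E\,c(p_ib_i)\geq w_i-\varepsilon .$$
Take $b_N=1$ and $p_N$ just below $P$. Use these pairs as a time-sharing variable. Layer $i-1$ sends i.i.d. $\mathcal{CN}(0,p_i)$ symbols, and layer $i$ quantizes with the test channel $\sqrt{b_i}\,Y_i+\sqrt{1-b_i}\,W$.

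For a cut $\Omega$, let $s_i$ be the fraction of layer $i$ on the source side, so that $s_0=1$ and $s_N=0$. Let $H_{i,\Omega}$ be the submatrix of $H_i$ that crosses the cut. By [3, Th. 1], for fixed $H$ every total rate below
$$\min_\Omega\Big\{\sum_{i=1}^N\mathbb E_{p,b}\log\det(I+p_ib_iH_{i,\Omega}H_{i,\Omega}^*)-K\sum_{i=1}^{N-1}s_i(w_{i+1}-w_i)\Big\}\tag{3}$$
is achievable.

Consider a $\beta M\times\alpha M$ submatrix $A$ of one block. By submodularity, $\mathbb E\log\det(I+xAA^*)$ is concave in the number of rows and in the number of columns. It is therefore at least $\alpha\beta Mc_M(x)\geq(\alpha+\beta-1)^+Mc_M(x)$. The log determinant is $\sqrt{xM}$-Lipschitz in $A$. By Gaussian concentration, its largest deviation from the mean over all $4^M$ submatrices has expectation $O(\sqrt{xM})$.

Sum over the blocks and apply Markov's inequality. With probability tending to one, (3) divided by $K$ is at least
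$$\sum_{i=1}^N(s_{i-1}-s_i)w_i-\sum_{i=1}^{N-1}s_i(w_{i+1}-w_i)-2N\varepsilon=R_N-2N\varepsilon .$$

In the random code of [3], a relay uses only the law of its own signals, so it needs only its own gains. For every $H$ that satisfies the last bound, the ensemble error probability vanishes at all smaller rates as the length grows. By bounded convergence, so does its average over these $H$. For each $K$ there are finitely many profiles, so one code serves them all. ∎

## IV. The Converse

We show that a relay layer cannot pass information at rate $\Phi(r)$ to the destination without also passing its own noise at rate $r$. Every error term below is uniform in the block length and in the code.

### A. What One Relay Sees

Let $X$ be a random $M\times n$ array with $\|X\|^2\le nMP$, and let $S$ be arbitrary side information. Fix $m\geq1$ and put $d=mn$. A *probe of level $v$* is a pair $(G,Y)$ with
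$$Y=GX+\sqrt v\,Z\in\mathbb C^d,$$
where $G$ is a fresh $m\times M$ matrix with i.i.d. $\mathcal{CN}(0,1/M)$ entries.

**Theorem 4.1.** Fix $v,\varepsilon>0$ and $\gamma\in(0,1)$. The following holds for every sufficiently large integer $\tau$, with a threshold that depends only on $P,v,\varepsilon,\gamma$.

Let $S^+$ consist of $S$, a uniform $t\in\{1,\dots,\tau\}$, and $t$ probes of level $(1-\gamma)v$. Let $(G,Y)$ be a further probe of level $v$. Let $\rho$ be the score of $Y$ given $(S^+,G)$, and put $J=\mathbb E[\rho\rho^*\mid S^+]$. Then $0\prec J\preceq I/v$, $\mathbb E\operatorname{tr}J^{-1}\le(v+P)d$, and:

(a) $h(Y\mid S^+,G)\le\mathbb E\log\det(\pi eJ^{-1})+\varepsilon d$.

(b) If $x\in\mathbb C^d$ is square integrable and, given $S$, independent of $X$ and of all the probes, then
$$h(x+Y\mid S^+,G)\geq h(x+J^{-1/2}W\mid S^+)-\varepsilon d .$$

*Proof.* See Appendix II. ∎

Part (a) says that $Y$ almost attains equality in Stam's inequality, where exact equality characterizes Gaussian vectors. Part (b) says that, as additive noise, $Y$ produces almost as much entropy as the matching Gaussian.

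### B. The Hop into a Relay Layer

Let $M=Lm$ and $0<\delta\le\frac12$. Let $(G_l,\Xi_l)$, $l=1,\dots,L$, be probes of level $\delta$, and put
$$Y_l=\Xi_l+\sqrt{1-\delta}\,Z_l .$$
Together these form one $M\times M$ hop with unit noise, in which the noise has been split into two parts. Let each $V_l$ be generated from $(S,G_l,Y_l)$ by an arbitrary kernel, independently for different $l$. Symbols without an index denote whole collections.

**Proposition 4.1.** Put $r=\frac1{nM}\sum_lI(Y_l;V_l\mid\Xi_l,G_l,S)$. For fixed $\delta$, as $L\to\infty$ and uniformly in $m$,
$$\frac1{nM}I(\Xi;V\mid G,S)\le\Phi(r)+3\delta(1+P)+o(1).$$

*Proof.* See Appendix III. ∎

### C. The Last Hop

Proposition 4.1 concerns separate observations of the relays, whereas the destination sees a mixture of them all. We now replace the mixture by separate observations.

Let $X$ have rows $x_1,\dots,x_K\in\mathbb C^n$, with $\|X\|^2\le nKP$, and let $Y=GX+Z$ be a fully connected hop. For an $n\times n$ matrix $0\prec J\preceq I$, put
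$$T_j=J^{1/2}x_j+W_j,\qquad\theta(J)=\operatorname{tr}J-n-\log\det J\geq0 .$$

**Lemma 4.1.** If $J$ is a function of the side information $S$, then
$$I(X;Y\mid G,S)\le I(X;T\mid S)+K\,\mathbb E\theta(J)+n\sqrt K\log(1+P).$$

**Lemma 4.2.** Let $\varepsilon>0$ and $K\geq K_0(\varepsilon,P)$. Suppose that the rows of $X$ are independent given $\Lambda$. Then there are

- a uniformly random set $\mathcal A$ of a fixed size at most $\varepsilon K$, independent of $(X,\Lambda)$, and
- a matrix $0\prec J\preceq I$, generated with fresh randomness from $\mathcal A$ and the conditional laws of $x_j$, $j\in\mathcal A$, given $\Lambda$,

such that
$$I(X;Y\mid G,\Lambda)\geq\sum_{j=1}^KI(x_j;T_j\mid\Lambda,J)+K\,\mathbb E\theta(J)-\varepsilon nK .$$

*Proofs.* See Appendix IV. ∎

The point of Lemma 4.2 is that $J$ depends on few rows, so it can be revealed at little cost.

**Proposition 4.2.** Consider two fully connected hops $Y=HX+Z$ and $Y'=GX'+Z'$, with $(H,G)$ independent of $(X,S)$ and $\|X\|^2,\|X'\|^2\le nKP$. Let row $j$ of $X'$ be generated from $S$ and row $j$ of $(H,Y)$, independently for different $j$. Then, as $K\to\infty$,
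$$\frac{I(X;Y'\mid S,H,G)}{nK}\le\Phi\Big(\frac{I(X';Y'\mid X,S,H,G)}{nK}\Big)+o(1).$$

*Proof.* Split the noise of the first hop as in Section IV-B, with $m=1$. Let $nKa_0$, $nKa_1$ and $nKa$ be the informations that $Y'$ carries about $X$, $\Xi$ and $X'$ respectively, given $(S,H,G)$. Then $a_0\le a_1\le a$, and the argument of $\Phi$ in the statement is $a-a_0$.

The rows $x'_j$ of $X'$ are independent given $\Lambda=(S,H,\Xi)$. The conditional law of $x_j'$ depends only on $(S,h_j,\Xi_j)$, where $h_j$ is row $j$ of $H$. Take $\mathcal A$, $J$ and $T$ from Lemma 4.2 applied to $X'$, and put $nKr'=\sum_jI(x_j';T_j\mid\Lambda,J)$. The lemma says that
$$a-a_1\geq r'+\mathbb E\theta(J)/n-\varepsilon .\tag{4}$$

Let $U=(\mathcal A,(h_j,\Xi_j)_{j\in\mathcal A},J)$. Then
$$I(X';U\mid S,H)\le I(X,Y;\Xi_{\mathcal A}\mid S,H,\mathcal A)\le\varepsilon nK\log(2+2P/\delta).$$
Also $I(X';T\mid S,H,U)=I(\Xi;T\mid S,H,U)+nKr'$. Lemma 4.1 with side information $(S,H,U)$ now gives
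$$a\le\frac{I(\Xi;T\mid S,H,U)}{nK}+r'+\frac{\mathbb E\theta(J)}n+\varepsilon\log(2+2P/\delta)+o(1).\tag{5}$$

Given $(S,U)$, the $T_j$ with $j\in\mathcal A$ are independent of $H$, $\Xi$ and the other $T_j$, so they can be dropped from the first term. The rows outside $\mathcal A$ are fresh probes. Complete them with $|\mathcal A|$ further probes that have constant outputs. Proposition 4.1, with side information $(S,U)$, then bounds the first term of (5) by $\Phi(r')+3\delta(1+P)+o(1)$.

By (4), $r'\le a-a_0+\varepsilon$. Subtracting (4) from (5), we obtain
$$a_0\le a_1\le\Phi(a-a_0+\varepsilon)+3\delta(1+P)+\varepsilon+\varepsilon\log(2+2P/\delta)+o(1).$$
Let $K\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. ∎

### D. Proof of Theorem 3.1, Parts 2 and 3

Let $R$ be achievable and put $a_i=I(X_i;Y_N\mid H)/(nK)$. Fano's inequality and (1) give
$$R-o(1)\le a_0\le a_1\le\dots\le a_{N-1}\le c(P)+o(1).$$
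By the Markov property, $nK(a_i-a_{i-1})=I(X_i;Y_N\mid X_{i-1},H)$. We claim that for nested profiles
$$a_{i-1}\le\Phi(a_i-a_{i-1})+o(1),\qquad i=1,\dots,N-1.\tag{6}$$

Hops $i,\dots,N$ do not connect different blocks of $H_i$. Hence $I(X_{i-1};Y_N\mid H)$ is at most the sum of the corresponding informations for the individual blocks, while $I(X_i;Y_N\mid X_{i-1},H)$ equals the corresponding sum. It suffices to treat a uniformly random block. We place its index and $H_1,\dots,H_{i-1}$ in $S$, and the average power constraints still hold.

For $i=N-1$, (6) is Proposition 4.2.

For $i\le N-2$, divide the block into $L=M_i/M_{i+1}$ groups of $m=M_{i+1}$ relays. Later hops do not connect different groups. Let $V_l$ consist of the rows of $Y_N$ and the later channel gains that belong to group $l$. Then $V_l$ is generated from $(G_l,Y_l)$ alone. By data processing, the number $r$ of Proposition 4.1 is at most $a_i-a_{i-1}$, and the left side of that proposition is at least $a_{i-1}$. Since $\delta$ is arbitrary, (6) follows.

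Inequality (6) implies $a_{i-1}\le\Psi(a_i)+o(1)$. Indeed, if $a_{i-1}>\Psi(a_i)$, then $\Phi(a_i-a_{i-1})\le\Psi(a_i)$. Iterating gives $R\le R_N$, which proves part 2.

In the fully connected channel, Proposition 4.2 still gives (6) for $i=N-1$. Hence $R\le\Psi(c(P))=R_2$, which proves part 3. ∎

## V. Conclusion

Without transmitter channel knowledge, a large layer of separate relays cannot replace an antenna array. Whatever the code, each relay sees an almost Gaussian signal and cannot separate it from its noise. With two hops, Gaussian quantization is therefore optimal to first order.

We conjecture that $C=R_N$ also holds for the fully connected channel with $N\geq3$. Our proof does not reach that case, because Lemma 4.2 uses the linearity of the destination's observation.

## Appendix I. Preliminaries

If $T\in\mathbb C^d$ has conditional density $f$ given $S$, its *score* is $\rho=-\partial\log f(T)/\partial\bar T$. If $T=\xi+\sqrt vZ$, then $\rho=\mathbb E[Z\mid S,T]/\sqrt v$. All vectors below are square integrable.

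**(P1) Stam's inequalities [23].** Let $J=\mathbb E[\rho\rho^*\mid S']$, where $S'$ is a function of $S$, and let $D\succ0$ be a function of $S'$. Then
$$h(T\mid S)\geq\mathbb E\log\det(\pi eJ^{-1}),\qquad h(T+D^{-1/2}W\mid S)\geq\mathbb E\log\det\big(\pi e(J^{-1}+D^{-1})\big).$$
The first is the entropic isoperimetric inequality after whitening. The second follows from the first, because the score of the sum is a conditional expectation of $A\rho+(I-A)D^{1/2}W$, and we may take $A=D(J+D)^{-1}$.

**(P2) De Bruijn's identity [23].** The derivative of $h(T+\sqrt wW\mid S)$ in $w$ is the squared norm $\|\cdot\|^2$ of the score of $T+\sqrt wW$. Adding a conditionally independent vector cannot increase the norm of the score.

**(P3) I-MMSE relation [24].** The function $s\mapsto I(\xi;\sqrt s\,\xi+Z\mid S)$ is concave. Its derivative is the minimum mean square error in estimating $\xi$.

**(P4) Continuity (compare [25]).**
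$$|h(A+\sqrt wZ\mid S)-h(B+\sqrt wZ\mid S)|\le2\sqrt{d/w}\,\|A-B\|.$$
Indeed, by the gradient formula of [24], the derivative of the entropy along the segment from $B$ to $A$ is $2\operatorname{Re}\mathbb E\langle\rho,A-B\rangle$, and $\|\rho\|^2\le d/w$.

**(P5) Talagrand's inequality [26].** A vector at divergence $\Delta$ from $\mathcal{CN}(0,I)$ can be coupled with a $\mathcal{CN}(0,I)$ vector at mean square distance at most $\Delta$.

**(P6) Symmetrization.** Let $Q,D\succeq0$ be matrices of size $Mn$. Average the $M$ diagonal $n\times n$ blocks of each, and let $p_i$ and $d_i$ be the decreasingly ordered eigenvalues of the two averages. With $G$ as in Section II-C,
$$\mathbb E\log\det\big(I+Q(G\otimes I)^*D(G\otimes I)\big)\le M\sum_{i=1}^nc_M(p_id_i).$$
The left side is concave in each of $Q$ and $D$. It is unchanged when either is conjugated by $U\otimes I$ with $U$ unitary. Averaging over $U$ reduces us to $Q=I\otimes Q_0$ and $D=I\otimes D_0$, where the left side equals $M\sum_ic_M(\lambda_i(Q_0D_0))$. The eigenvalues of $Q_0D_0$ are log-majorized by $(p_id_i)$ [27, Sec. 3.3], and $c_M(e^u)$ is convex and increasing in $u$. This proves (P6).

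Finally, $c_M$ is concave, increasing and 1-Lipschitz, with $0\le c_M(x)\le\log(1+x)$. Pointwise convergence therefore gives $\sup_x|c_M(x)-c(x)|/(1+x)\to0$.

## Appendix II. Proof of Theorem 4.1

By scaling $X$ we may take $v=1$. Since $\rho$ is a conditional expectation of $Z$, we have $J\preceq I$ and $\mathbb E[\rho Y^*\mid S^+]=I$. The latter identity shows that $J$ is invertible and $J^{-1}\preceq\mathbb E[YY^*\mid S^+]$. Thus $\mathbb E\operatorname{tr}J^{-1}\le(1+P)d$.

Let $S_t$ be $S$ together with $t$ probes of level $1-\gamma$. For a fresh probe of level one, put
$$h_t=h(Y\mid S_t,G),\qquad j_t=\|\mathbb E[Z\mid S_t,G,Y]\|^2 .$$
The sequence $h_t$ decreases by at most $d\log(1+P)$ in total, and $j_t$ increases by at most $d$ in total. So for any $\eta>0$, all but a fraction $O(1/(\eta\tau))$ of the values of $t$ satisfy
$$h_{t-1}-h_{t+1}\le\eta d,\qquad j_{t+1}-j_{t-1}\le\eta d .\tag{7}$$

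For every $t$, both (a) and (b) hold with $\log(1+P)$ in place of $\varepsilon$. For (a) this follows from $J\preceq I$. For (b), compare both sides with $h(x+Z\mid S_t)$ and use $-\mathbb E\log\det J\le d\log(1+P)$.

It therefore suffices to fix a $t$ that satisfies (7) and to prove (a) and (b) with errors $o(d)$ as $\eta\to0$. Implied constants depend only on $P$ and $\gamma$.

**Step 1: the score is nearly additive.** Take two fresh probes, indexed by $1$ and $2$. Their sum and difference, divided by $\sqrt2$ and indexed by $+$ and $-$, are again two fresh probes, and they generate the same $\sigma$-field.

For $s\in\{t-1,t\}$ and $a\in\{1,2,+\}$, put
$$\rho_a=\mathbb E[Z_a\mid S_s,G_a,Y_a],\qquad\sigma_a=\mathbb E[Z_a\mid S_s,G_1,G_2,Y_1,Y_2].$$
A probe of level one is a degraded probe of level $1-\gamma$. Hence $\|\sigma_a-\rho_a\|^2=\|\sigma_a\|^2-j_s\le j_{s+1}-j_s\le\eta d$. Since $\sigma_+=(\sigma_1+\sigma_2)/\sqrt2$,
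$$\big\|\rho_+-(\rho_1+\rho_2)/\sqrt2\big\|\le3\sqrt{\eta d}.\tag{8}$$

**Step 2: the score is nearly linear in the noise.** Take $s=t-1$ and condition on $(X,S_s,G_1,G_2)$. Expand in Hermite polynomials:
$$\rho_a=\alpha_a+A_aZ_a+q_a ,$$
where $A_a$ is real-linear and $q_a$ collects the terms of degree at least two.

Project a Hermite component of degree $k\geq2$ in $Z_+$ onto the sums of a function of $Z_1$ and a function of $Z_2$. The projection retains a fraction $2^{1-k}\le\frac12$ of the squared norm. So (8) gives $\|q_+\|^2=O(\eta d)$, and $q_1,q_2$ have the same norm as $q_+$. The degree-one part of (8) shows that $A_1$ and $A_2$ are both close to $A_+$. Thus $\|A_1-A_2\|^2=O(\eta d)$.

Write $Z_2=\sqrt{1-\gamma}\,Z'+\sqrt\gamma\,Z''$, and use $(G_2,G_2X+\sqrt{1-\gamma}\,Z')$ as the last probe in $S_t$. Then $\rho_2$ is a function of $S_t$ and $Z''$. Let $\sqrt\gamma\,\hat AZ''$ be its degree-one part in $Z''$, so that $\hat A$ is a function of $S_t$. This part equals $\sqrt\gamma\,A_2Z''$ plus a projection of $q_2$. Hence $\|\hat A-A_2\|^2=O(\eta d)$.

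From now on all scores are taken given $S_t$, which by (7) changes $\rho_1$ by at most $\sqrt{\eta d}$. We have shown that the score $\rho$ of a fresh probe lies within $O(\sqrt{\eta d})$ of the space of vectors $\alpha(X,S_t,G)+A(S_t)Z$ with $A$ real-linear.

The projection of $\rho$ onto this space is $\mathbb E[\rho\mid X,S_t,G]+JZ$. Indeed, $\mathbb E[\rho Z^*\mid S_t]=J$, and $\mathbb E[\rho Z^{\mathsf T}\mid S_t]=0$ by the symmetry $(G,Z)\mapsto(\mathrm iG,\mathrm iZ)$. Therefore $\chi=\rho-JY$ satisfies
$$\|\chi-\mathbb E[\chi\mid X,S_t,G]\|^2=O(\eta d),\qquad\|\chi\|^2=O(d).\tag{9}$$
Since $JY$ is exactly additive, (8) also holds with $\chi$ in place of $\rho$.

**Step 3: $\chi$ carries little information.** Put $F(u)=I(\chi;\sqrt u\,\chi+W\mid S_t,G)$. Splitting off the information about $X$ and using (9), we get
$$F(u)\le I(X;Y\mid S_t,G)+O(u\eta d)\le d\log(1+P)+O(u\eta d).\tag{10}$$
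Let
$$D(u)=I\big(\chi_1;\sqrt u(\chi_1+\chi_2)+W\mid S_t,G_1,G_2\big).$$
By data processing, $D$ is nondecreasing.

By the chain rule, $D(u)$ is the information about the pair $(\chi_1,\chi_2)$ minus the information about $\chi_2$ given $\chi_1$. The first is $F(2u)+O(\sqrt{u\eta}\,d)$, by (8) and (P4). The second lies between $F(u)-\eta d$ and $F(u)$, because (7) gives $I(Y_1;Y_2\mid S_t,G_1,G_2)\le\eta d$. Hence, for each fixed $u$,
$$D(u)=F(2u)-F(u)+o(d).$$

For any fixed integer $k$, monotonicity and (10) give
$$kD(u)\le\sum_{i=0}^{k-1}D(2^iu)\le d\log(1+P)+o(d).$$
So $D(u)=o(d)$ for every $u$. It follows that $F(u)=F(2^{-k}u)+o(d)\le2^{-k}u\|\chi\|^2+o(d)$ for every $k$. Thus $F(u)=o(d)$ for every fixed $u$.

**Step 4: conclusion.** Put $U=\chi+W/\sqrt u$ and
$$\hat Y=J^{1/2}Y+J^{-1/2}U=J^{-1/2}(\rho+W/\sqrt u).$$
Then
$$\|\hat Y\|^2\le d+\frac{(1+P)d}u,\qquad h(\hat Y\mid U,S_t,G)=h(Y\mid S_t,G)+\mathbb E\log\det J-F(u).$$
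By the maximum entropy bound, the last entropy is at most $d\log(\pi e)+(1+P)d/u$. Taking $u$ large proves (a).

By (P1), the same entropy is at least $d\log(\pi e)-F(u)$. So the conditional divergence of $\hat Y$ from $\mathcal{CN}(0,I)$ is at most $\Delta=(1+P)d/u+F(u)$. By (P5) there is a standard Gaussian $W_0$, independent of $(U,S_t,G,x)$, with $\|\hat Y-W_0\|^2\le\Delta$.

The score of $J^{1/2}Y$ has squared norm $d$. For $w>0$, use (P2), then conditioning on $U$, then (P4):
$$\begin{aligned}h(J^{1/2}(x+Y)\mid S_t,G)&\geq h(J^{1/2}(x+Y)+\sqrt wW'\mid S_t,G)-wd\\&\geq h(J^{1/2}x+\hat Y+\sqrt wW'\mid U,S_t,G)-wd\\&\geq h(J^{1/2}x+W_0\mid S_t)-wd-2\sqrt{\Delta d/w}.\end{aligned}$$
Subtract $\mathbb E\log\det J$ from both sides. Choosing $w$ small, then $u$ large, then $\eta$ small proves (b). ∎

## Appendix III. Proof of Proposition 4.1

**Step 1: a linear substitute for each kernel.** Put $\zeta_l=\mathbb E[Z_l\mid S,G_l,\Xi_l,V_l]$ and
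$$B_l(S,G_l,\Xi_l)=\mathbb E[\zeta_l\zeta_l^*\mid S,G_l,\Xi_l].$$
Then $0\preceq B_l\preceq I$, and $I-B_l$ is the error covariance in estimating $Z_l$. The maximum entropy bound gives
$$I(Y_l;V_l\mid\Xi_l,G_l,S)\geq-\mathbb E\log\det(I-B_l).\tag{11}$$

Draw $\tau_0$ extra probes of level $\delta$, and let $\hat B_l$ be the average of $B_l(S,\cdot,\cdot)$ over them. These probes are i.i.d. given $(X,S)$, so
$$\|\hat B_l-\mathbb E[B_l\mid X,S]\|^2\le d/\tau_0 .\tag{12}$$
Define $D_l=\hat B_l+3\delta I$ and $\hat V_l=D_l^{1/2}\Xi_l+W_l$.

Let $U$ consist of these $\tau_0$ probes, together with $t$ and the $t$ probes of Theorem 4.1 for $v=\delta$, $\gamma=\frac12$ and a given $\varepsilon$. Then
$$I(\Xi;V\mid G,S)\le I(\Xi;V\mid G,S,U)+(\tau_0+\tau)\,d\log(1+2P/\delta).\tag{13}$$

**Step 2: replacement.** In $I(\Xi;V\mid G,S,U)$, replace $V_l$ by $\hat V_l$ for one $l$ at a time. Let $O$ consist of $S$, $U$, and the matrices and current outputs with indices other than $l$. The information decreases by
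$$I(\Xi_l;V_l\mid O,G_l)-I(\Xi_l;\hat V_l\mid O,G_l).\tag{14}$$
Here $(G_l,\Xi_l)$ is a fresh probe, and $O$ has the form $S^+$ of Theorem 4.1. Let $J$ be the matrix of that theorem, and put $\bar B=\mathbb E[B_l\mid O]$.

By Bayes' rule, conditioning on $V_l$ adds $-\zeta_l/\sqrt{1-\delta}$ to the score of $\Xi_l$. This term has mean zero given $(O,G_l,\Xi_l)$. So $J$ becomes $J+\bar B/(1-\delta)\preceq J+\bar B+2\delta I$. Theorem 4.1(a) and the two parts of (P1) give
$$\begin{aligned}I(\Xi_l;V_l\mid O,G_l)&\le\mathbb E\log\det(J+\bar B+2\delta I)-\mathbb E\log\det J+\varepsilon d,\\ I(\Xi_l;\hat V_l\mid O,G_l)&\geq\mathbb E\log\det(J+D_l)-\mathbb E\log\det J .\end{aligned}$$

Since $\hat B_l$ is a function of $O$, (12) implies $\|\bar B-\hat B_l\|^2\le d/\tau_0$. By concavity of $\log\det$, (14) is at most
$$\varepsilon d+\mathbb E\operatorname{tr}\big[(J+D_l)^{-1}(\bar B-\hat B_l)\big]\le\varepsilon d+\frac d{3\delta\sqrt{\tau_0}} .$$
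Sum over $l$ and use (13). Since $nM=Ld$, and $\varepsilon$ and $\tau_0$ are arbitrary,
$$I(\Xi;V\mid G,S)\le I(\Xi;\hat V\mid G,S,U)+o(nM).$$

**Step 3: the linear system.** Let $Q$ be the second moment matrix of $X$ given $(S,U)$, and let $D=\operatorname{diag}(D_l)$. Both are independent of $G$. The maximum entropy bound gives
$$I(\Xi;\hat V\mid G,S,U)\le\delta\,\mathbb E\operatorname{tr}D+\mathbb E\log\det\big(I+Q(G\otimes I)^*D(G\otimes I)\big).$$
The first term is at most $3\delta nM$.

Apply (P6), where now $d_i=b_i+3\delta$ and the $b_i$ are the eigenvalues of the averaged diagonal block of $\operatorname{diag}(\hat B_l)$. Let $(p,b)=(p_i,b_i)$ for a uniformly random $i$. The second term, divided by $nM$, is at most
$$\mathbb E\,c_M(p(b+3\delta))\le\mathbb E\,c(pb)+3\delta P+o(1).$$

The power constraint gives $\mathbb Ep\le P$. The function $B\mapsto-\log\det(I-B)$ is convex and unitarily invariant, so its expectation is increased neither by averaging over the probes nor by the symmetrization in (P6). Hence (11) gives $\mathbb E\log\frac1{1-b}\le r$, and so $\mathbb E\,c(pb)\le\Phi(r)$. ∎

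## Appendix IV. Proof of Lemmas 4.1 and 4.2

In this appendix, every observed row comes with its channel coefficients, on which we always condition.

### A. Proof of Lemma 4.1

For $s\in[0,1]$, observe a Poisson number of rows of the hop, with mean $sK$, together with $\sqrt{1-s}\,J^{1/2}x_j+W_j$ for all $j$. Let $\varphi(s)$ be the information about $X$ given $S$. Let $\Sigma$ be the average over $j$ of the posterior covariances of the $x_j$.

By the maximum entropy bound and Jensen's inequality, one more row adds at most $\mathbb E\log\det(I+\Sigma)$. Together with (P3), this gives
$$\varphi'(s)\le K\,\mathbb E\big[\log\det(I+\Sigma)-\operatorname{tr}J\Sigma\big]\le K\,\mathbb E\theta(J).$$
The last step is $\log\det A\le\operatorname{tr}A-n$ for $A=J^{1/2}(I+\Sigma)J^{1/2}$.

We have $\varphi(0)=I(X;T\mid S)$. Each row adds between $0$ and $n\log(1+P)$, so $\varphi(1)$ is within $n\sqrt K\log(1+P)$ of $I(X;Y\mid G,S)$. ∎

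### B. Proof of Lemma 4.2

Put the inputs $x_j$ in a uniformly random order, and condition throughout on this order and on $\Lambda$. Fix a large integer $L$ and a small $\varepsilon'>0$.

We may assume that $K=LM$. Otherwise, reveal fewer than $L$ inputs, drop as many rows, and rescale the gains. By the concavity in (P3), the rescaling costs at most $Ln\log(1+P)$.

**Step 1: splitting the hop.** Divide the inputs into $L$ consecutive groups of size $M$. A *tuple* is a list $(Y_1,\dots,Y_L)$ in which $Y_\beta$ is a one-row probe of level one of group $\beta$. A row of the full hop has the law of $\bar Y=L^{-1/2}\sum_\beta Y_\beta$.

Let $O$ be any side information. For a fresh tuple, put $\Gamma=\sum_\beta h(Y_\beta\mid O)-h(Y_1,\dots,Y_L\mid O)$. We claim that for every $u_0>1$,
$$h(\bar Y\mid O)\geq\frac1L\sum_\beta h(Y_\beta\mid O)-\frac{nP}{u_0}-\sqrt{nu_0\Gamma}.\tag{15}$$

Raise all noise variances to $u\geq1$. Let $\rho_\beta$ be the individual scores and $\sigma_\beta$ the components of the joint score. Put $e(u)=\sum_\beta\|\sigma_\beta-\rho_\beta\|^2$. By (P2), $\int_1^{u_0}e(u)\,du\le\Gamma$.

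The expectation $\mathbb E\langle\sigma_\beta,\rho_{\beta'}\rangle$ equals $\|\rho_\beta\|^2$ if $\beta=\beta'$ and vanishes otherwise. Also $\|\sum_\beta\sigma_\beta\|^2\le Ln$. Hence the squared norm of the score of $\bar Y$ is at most
$$\frac1L\Big\|\sum_\beta\sigma_\beta\Big\|^2\le\frac1L\sum_\beta\|\rho_\beta\|^2+\sqrt{n\,e(u)}.$$
At $u=u_0$, the entropies of $\bar Y$ and of each $Y_\beta$ lie between $n\log(\pi eu_0)$ and $n\log(\pi eu_0)+nP/u_0$. Integrating over $[1,u_0]$ with (P2) proves (15).

Now give the observer $t$ extra tuples, with $t$ uniform on $\{1,\dots,\tau'\}$. This changes the information by at most $\tau'Ln\log(1+P)$. Then replace $L$ full rows by one tuple, and do this $M$ times.

In one replacement, let $O_t$ denote all the other observations. The $L$ full rows have entropy at least $L\,h(\bar Y\mid O_{t+L})$. The tuple has entropy at most $\sum_\beta h(Y_\beta\mid O_t)$. Moreover,
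$$\Gamma\le\sum_\beta\big[h(Y_\beta\mid O_t)-h(Y_\beta\mid O_{t+1})\big].$$
Each of these entropies decreases in $t$, by at most $n\log(1+P)$ in total.

Choose $u_0$ large and then $\tau'$ large. By (15), each replacement increases the information by at most $\varepsilon'Ln$ on average over $t$. The groups are conditionally independent, so
$$I(X;Y\mid G,\Lambda)\geq L\,f(M,M,1/M)-\varepsilon'nK-o(nK).\tag{16}$$
Here $f(k,l,\nu)$ is the information between the first $k$ inputs and $l$ noisy combinations of them with $\mathcal{CN}(0,\nu)$ gains.

**Step 2: growing one group.** Take $v=1+\varepsilon'$ and $\gamma=1-1/v$. Take $\tau\geq1/\varepsilon'$ from Theorem 4.1 with accuracy $\varepsilon'$. Let $F(k)$ be the average of $f(k,k+t,1/k)$ over $t\in\{1,\dots,\tau\}$. Write $l=k+t$ and $\nu=1/(k+1)$.

In the system $(k,l,\nu)$, the rows are probes of level $(1-\gamma)v=1$ of the first $k$ inputs, scaled by $\sqrt{k\nu}$. The last $t$ rows can therefore serve as the revealed probes of Theorem 4.1. Let $J_k$ be the resulting matrix. It is a function of these $l$ rows and of the conditional laws of the first $k$ inputs.

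Let $j_l$ be the squared norm of the score of a fresh row given $l$ rows. By (P3),
$$f(k,l,1/k)-f(k,l,\nu)\le\frac lk\,(n-j_{l-1}).$$
The sequence $j_l$ increases within $[0,n]$, and by (P2) its average over $t$ is at least $\mathbb E\operatorname{tr}J_k$. So for large $k$, on average over $t$,
$$f(k,l,1/k)-f(k,l,\nu)\le n-\mathbb E\operatorname{tr}J_k+2\varepsilon'n .\tag{17}$$

Next add one row and the next input $x$, whose vector of gains is $g\in\mathbb C^{l+1}$. Rotate the rows so that $x$ enters only the last one. The other gains and the noise keep their law. Therefore
$$f(k+1,l+1,\nu)-f(k,l,\nu)=h(|g|x+Y'\mid l\text{ rows},\,g)-n\log(\pi e),$$
where $Y'$ is a fresh row of the old inputs.

For large $k$, (P4) lets us replace $|g|$ by $1$ at a cost of $\varepsilon'n$. By (P2), raising the noise level of $Y'$ to $v$ costs another $\varepsilon'n$. Let $\iota_j(J)$ be the information between $x_j$ and $J^{1/2}x_j+W$ under the conditional law given $\Lambda$, and let $j^*$ be the index of $x$. Theorem 4.1(b) gives, on average over $t$,
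$$f(k+1,l+1,\nu)-f(k,l,\nu)\geq\mathbb E\,\iota_{j^*}(J_k)-\mathbb E\log\det J_k-3\varepsilon'n .\tag{18}$$

Given $\Lambda$, $J_k$ and the first $k$ indices, $j^*$ is uniform on the remaining indices. Also $0\le\iota_j(J_k)\le\mathbb E[|x_j|^2\mid\Lambda]$. Combining (17) and (18), we find a $k_0=k_0(\varepsilon',P)$ such that for $k_0\le k<M$,
$$F(k+1)-F(k)\geq E_k-\frac{nP}L-5\varepsilon'n,\qquad E_k=\mathbb E\Big[\frac1K\sum_{j=1}^K\iota_j(J_k)+\theta(J_k)\Big].$$

Choose the $k$ that minimizes $E_k$. We have $0\le E_k\le nP+n\log(v+P)$ and $F(k_0)\geq0$, and $F(M)\le f(M,M,1/M)+\tau n\log(1+P)$. Summing the increments and using (16) gives
$$I(X;Y\mid G,\Lambda)\geq KE_k-\big(P/L+6\varepsilon'+o(1)\big)nK .$$

Let $\mathcal A$ be the set of the first $k\le K/L$ indices. Generate $J$ by simulating the system $(k,l,\nu)$ afresh from the conditional laws of its inputs. Then $(\Lambda,J)$ has the law of $(\Lambda,J_k)$, so
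$$KE_k=\sum_jI(x_j;T_j\mid\Lambda,J)+K\,\mathbb E\theta(J).$$
Taking $L$ large and $\varepsilon'$ small proves the lemma. ∎

## Appendix V. Proof of Corollary 3.2

*High SNR.* We first show that for fixed $r>0$,
$$\Phi(r)-c(P)\to\log(1-e^{-r})\qquad(P\to\infty).$$
Since $c(x)=\log x-1+o(1)$, the choice $p=P$, $b=1-e^{-r}$ gives the lower bound.

For the upper bound, given $\varepsilon>0$ choose $x_0$ such that $c(x)\le\log(x+x_0)-1+\varepsilon$ for all $x\geq0$. Then use
$$pb+x_0\le(p+\varepsilon P)\big(b+x_0/(\varepsilon P)\big),$$
Jensen's inequality, and $\mathbb Eb\le1-e^{-r}$.

By monotonicity and induction on $N$, the gaps $c(P)-R_N$ converge to limits $g_N$ with $g_1=0$ and $e^{-g_{N+1}}=1-e^{g_N-g_{N+1}}$. Thus $e^{g_{N+1}}=e^{g_N}+1$, and $g_N=\log N$.

*Many hops.* Let $x^*$ attain $\kappa$. For small $r$ put $\alpha=\sqrt{Pr/x^*}$. Take $(p,b)=(P/\alpha,\,1-e^{-r/\alpha})$ with probability $\alpha$, and $(0,0)$ otherwise. Together with (2), this gives $\Phi(r)\sim\kappa\sqrt{Pr}$ as $r\to0$.

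The sequence $R_N$ decreases, and its limit is $\Phi(0)=0$. Hence $R_N-R_{N+1}\sim R_{N+1}^2/(\kappa^2P)$. So $1/R_{N+1}-1/R_N\to1/(\kappa^2P)$, which proves the claim. ∎

## References

[1] S. Yang and J.-C. Belfiore, "Diversity of MIMO multihop relay channels," arXiv:0708.0386, 2007.

[2] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[3] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[4] H. Bölcskei, R. U. Nabar, Ö. Oyman, and A. J. Paulraj, "Capacity scaling laws in MIMO relay networks," *IEEE Trans. Wireless Commun.*, vol. 5, 2006.

[5] S. Yeh and O. Lévêque, "Asymptotic capacity of multi-level amplify-and-forward relay networks," in *Proc. IEEE ISIT*, 2007.

[6] J. Wagner and A. Wittneben, "On capacity scaling of multi-antenna multi-hop networks: The significance of the relaying strategy in the 'long network limit'," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

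[7] R. Kolte, A. Özgür, and A. El Gamal, "Capacity approximations for Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[8] S.-N. Hong and G. Caire, "Virtual full-duplex relaying with half-duplex relays," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[9] A. Sanderovich, S. Shamai, and Y. Steinberg, "Distributed MIMO receiver: Achievable rates and upper bounds," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[10] I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[11] U. Niesen, B. Nazer, and P. Whiting, "Computation alignment: Capacity approximation without noise accumulation," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[12] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[13] D. Gündüz, Y. Liu, and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034, 2026.

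[14] G. Reeves, "Conditional central limit theorems for Gaussian projections," arXiv:1612.09252.

[15] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[16] Y. Geng and C. Nair, "The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[17] L. D. Brown, "A proof of the central limit theorem motivated by the Cramér–Rao inequality," in *Statistics and Probability: Essays in Honor of C. R. Rao*. North-Holland, 1982.

[18] E. Ekrem and S. Ulukus, "An outer bound for the vector Gaussian CEO problem," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[19] F. Guerra and F. L. Toninelli, "The thermodynamic limit in mean field spin glass models," *Commun. Math. Phys.*, vol. 230, 2002.

[20] M. Aizenman, R. Sims, and S. L. Starr, "Extended variational principle for the Sherrington–Kirkpatrick spin-glass model," *Phys. Rev. B*, vol. 68, 2003.

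[21] S. B. Korada and N. Macris, "Tight bounds on the capacity of binary input random CDMA systems," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[22] S. Verdú and S. Shamai, "Spectral efficiency of CDMA with random spreading," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[23] A. Dembo, T. M. Cover, and J. A. Thomas, "Information theoretic inequalities," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[24] D. P. Palomar and S. Verdú, "Gradient of mutual information in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[25] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[26] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[27] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis*. Cambridge University Press, 1991.
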